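\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\CH}{CH}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A tropical intersection product at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Shaw's intersection product from matroidal fans in $\R^n$ to their closures in $\T^n$ and $\TP^n$, and to all tropical manifolds with boundary, for cycles of any dimension and sedentarity. After an auxiliary choice, the product of two cycles is a cycle supported on their intersection. It is local, commutative and compatible with divisors. It is associative, and independent of the choice, up to a rational equivalence confined to the boundary part of the intersection. We also determine when exact associativity is possible: an associative product of cycles compatible with divisors exists if and only if the manifold has no corners or has dimension at most two.
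\end{abstract}

\maketitle

\section{Introduction}

Tropical cycles in $\R^n$ can be intersected without passing to equivalence classes. Their stable intersection is again a cycle, it lies in the set-theoretic intersection, and it makes the cycles into a commutative ring \cite{Mi}, \cite{AR}. Shaw \cite{Sh} proved that this remains true when $\R^n$ is replaced by the Bergman fan of a matroid, and that the product is compatible with divisors of rational functions. Fran\c{c}ois and Rau \cite{FR} recovered the same product by cutting out the diagonal, and glued it over spaces modelled on these fans. A dual description by cocycles is due to Fran\c{c}ois \cite{Fr} and to Gross and Shokrieh \cite{GS}.

Many tropical varieties, beginning with $\T^n=[-\infty,\infty)^n$ and $\TP^n$, also have a boundary, where some coordinates equal $-\infty$. Cycles in $\T^n$ and Bergman fans in $\TP^n$ already appear in \cite{Sh}, but the product is constructed there only inside $\R^n$. The boundary brings two difficulties. Cycles which are disjoint in the interior may meet at a corner, and no translation moves a cycle out of the boundary. Products have since been obtained on toric varieties by Meyer \cite{Me}, for curves in surfaces by Brugall\'e and Shaw \cite{BS}, \cite{Sh2}, and when one factor is a divisor, see \cite[\S2.4]{LRS}. Corradini \cite{Co} recently pointed out that a product of two arbitrary cycles on a variety with boundary was still missing.

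This paper constructs such a product, on the level of cycles, for every tropical manifold $X$. The manifold need not be compact and its boundary $\partial X$ need not have normal crossings, so the closure of every matroidal fan in $\T^n$ or $\TP^n$ is included. We first choose a \emph{collar}, which plays the role of a metric on the normal directions to $\partial X$. Any two cycles $A,B$ then have a product $A.B$, a cycle of the expected dimension supported on $|A|\cap|B|$. This product is local, bilinear, commutative and compatible with divisors, and it is Shaw's product away from $\partial X$. Changing the collar changes $A.B$ by a rational equivalence inside $|A|\cap|B|\cap\partial X$. In particular $A.B$ is canonical whenever this set has at most the expected dimension. In the same way, associativity holds up to a rational equivalence inside $|A|\cap|B|\cap|C|\cap\partial X$. These statements form Theorem \ref{main}.

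One would like the product to be exactly associative, as it is in the interior. Theorem \ref{sharp} shows that it is so when $\dim X\le 2$ or $X$ has no corners. It also shows that in every other case, for instance on $\T^3$ and $\TP^3$, no associative product of cycles is compatible with divisors. Thus the literal extension of Shaw's theorem holds for exactly these two classes of manifolds.

The method is to move the diagonal. We replace each of the functions $\varphi$ of Fran\c{c}ois and Rau by a truncation $\max(\varphi,t)$, as one does in forming a tropical modification \cite{Mi}. The main point is that the truncated diagonals of the different charts glue. They give a family of cycles in $X\times X$ which are transverse to the boundary, and whose supports shrink to the diagonal as $t\to-\infty$. Shaw's product applies to the members of this family, and $A.B$ is defined as a limit. Rational equivalence enters when two limits are exchanged, much as in the proof that Cartier divisors commute in \cite[\S2.4]{Fu}.

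Section \ref{sec:prelim} fixes the definitions and studies limits of families of cycles. Section \ref{sec:product} constructs the product. It also gives a moving lemma, from which we deduce that the Chow groups form a ring with pull-backs along all morphisms. Section \ref{sec:corners} settles the question of associativity and proves B\'ezout's theorem in projective matroidal fans.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tropical manifolds with boundary}

We use the max convention and write $\TP^1=[-\infty,\infty]$. The \textbf{strata} of $\T^N$ are the sets on which exactly a given collection of coordinates equals $-\infty$. For a loopless matroid $M$ on $E$, with rank function $r$, put
\[
L_M=\{x\in\T^E \mid \{i \mid x_i\le a\}\text{ is a flat for every }a\in\R\}.
\]
This is the closure of the Bergman fan $L_M^\circ=L_M\cap\R^E$. It is invariant under $\R\one$, where $\one=(1,\dots,1)$, and its projectivisation is denoted $B(M)$. An \textbf{open matroidal fan} is a fan of the form $L_M^\circ/\R\one$, up to integer linear isomorphism. The fans $L_M^\circ$ are of this form, and so are products of such fans \cite[\S3]{LRS}. Near a point whose infinite coordinates form the flat $F$, the set $L_M$ coincides with $L^\circ_{M/F}\times L_{M|F}$.

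A \textbf{monomial} on an open subset of $\T^N$ is an integer affine function in which the coordinates taking the value $-\infty$ have non-negative coefficients. A \textbf{morphism} is a map whose coordinates are locally monomials or the constant $-\infty$.

\begin{definition}
A \textbf{tropical manifold} is a second countable Hausdorff space $X$ of pure dimension, with an atlas whose transition maps are morphisms and whose charts are open subsets of spaces $V\times L_M$. Here $V$ is an open matroidal fan and $M$ is a simple matroid, possibly empty.
\end{definition}

Parallel elements only repeat coordinates, so the definition covers every $B(M)$ and the matroidal fans in $\T^n$ of \cite{Sh}. Taking $M$ free gives the normal crossing manifolds of \cite{LRS}. We write $(y,x)$ for coordinates on $V\times L_M$. Every point $p$ has a \textbf{centred} chart, in which all $x_i(p)=-\infty$. If the matroid of this chart has rank at least one then $p$ lies in the \textbf{boundary} $\partial X$. If it has rank at least two then $p$ is a \textbf{corner}.

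\begin{lemma}\label{charts}
Let $V\times L_M$ and $V'\times L_{M'}$ be charts centred at $p$. After relabelling we have $M=M'$. Near $p$, the coordinate $y'$ is an integer affine function of $y$, and $x'_i=x_i+a_K(y)$, where $K$ is the connected component of $M$ containing $i$ and $a_K$ is integer affine.
\end{lemma}

\begin{proof}
Since $y'$ is finite, it does not involve $x$. Write $x'=Px+a(y)$ and $x=P'x'+a'(y')$, where $P,P'$ are non-negative integer matrices. As $M$ and $M'$ are simple, the charts contain rays in all the directions $-e_i$. Hence $P$ and $P'$ are mutually inverse, so they are permutation matrices, and we may assume $P=\id$. The flats of $M$ are the sets of infinite coordinates which occur near $p$, so $M=M'$. By invariance under $\R\one$ we get $L_M+a(y)=L_M$.

Let $i,j$ lie in a circuit $C$, and let $G$ be the closure of $C\setminus\{i,j\}$. It contains neither $i$ nor $j$. The point $a(y)-\lambda e_G$, where $e_G=\sum_{l\in G}e_l$ and $\lambda>0$, lies in $L_M$. Its maximum over $C$ is therefore attained twice. For large $\lambda$ this gives $a_i(y)=a_j(y)$.
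\end{proof}

The elements of $M$ are thus intrinsic to $p$. We call them the \textbf{branches} at $p$.

\subsection{Cycles and functions}

Let $\sigma$ be a rational polyhedron in a stratum of $\T^N$, and let $\Lambda_\sigma$ be the lattice parallel to it. Its closure meets the stratum where the further coordinates $I$ are infinite if and only if $\sigma$ has a recession vector which is negative on $I$ and zero elsewhere. In that case the intersection is the coordinate projection $\pi_I(\sigma)$, see \cite[\S3]{OR}. We call it a \textbf{face at infinity} of $\sigma$.

A \textbf{$k$-cycle} on $X$ is locally a finite sum of closures of $k$-dimensional polyhedra with integer weights, taken up to subdivision and balanced in each stratum. These cycles form a group $Z_k(X)$. A cycle $B$ can be pushed forward along any morphism which is proper on its support $|B|$, by the usual formula with lattice indices \cite{AR}, \cite[\S3]{GS2}.

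By a \textbf{function} we mean a continuous map to $\T$ which is locally, on each of finitely many polyhedra, integer affine or constantly $-\infty$. It is \textbf{finite} if it is real valued. Near the centre $p$ of a chart, a finite function depends only on $y$. Indeed, every polyhedron with $p$ in its closure recedes from $(y,x)$ to $(y,-\infty)$, and the function is affine and bounded along this ray. The finite functions
\[
\max\bigl(0,\min(\epsilon-\|y-y(p)\|_\infty,\,-c-\max\nolimits_i x_i)\bigr)
\]
are positive at $p$ and have arbitrarily small support. Their locally finite sums supply all the cut-off functions used below.

For a finite function $f$ and a cycle $B$, let $f\cdot B$ be obtained by taking the divisor of $f$ on $B$ in each stratum and then taking closures. We use the following known facts.
\begin{enumerate}
\item[(F1)] The cycle $f\cdot B$ is bilinear, depends only on the restriction of $f$ to $|B|$, and vanishes if $f$ is affine. These operations commute with each other and satisfy the projection formula $g_*((f\circ g)\cdot B)=f\cdot g_*B$ \cite{AR}, \cite[\S3]{GS2}.
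\item[(F2)] The action of a product of fan functions depends only on the piecewise polynomial it defines \cite[\S3]{Fr}. Hence $\min(f,f')\cdot\max(f,f')\cdot B=f\cdot f'\cdot B$.
\item[(F3)] If $\partial X=\emptyset$, Shaw's product is local, commutative and associative, has unit $X$, and satisfies $(f\cdot A).B=f\cdot(A.B)$ \cite{Sh}, \cite[Theorem 6.4]{FR}. Moreover every cycle is locally an integer combination of cycles $f_1\cdots f_p\cdot X$ \cite[\S4]{Fr}.
\item[(F4)] Let $N'$ be a loopless quotient of a matroid $N$, of rank one less. If $\varphi$ is linear on the cones of the fine subdivision and $\varphi(-e_S)=r_{N'}(S)-r_N(S)$ for all flats $S$ of $N$, then $\varphi\cdot L^\circ_N=L^\circ_{N'}$ \cite[Proposition 3.10]{FR}.
\end{enumerate}

\begin{definition}
A cycle $A$ is \textbf{cylindrical} if near every point it has the form $A'\times L_M$ in a centred chart, where $A'$ is a cycle in $V$.
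\end{definition}

By (F3), this holds if and only if locally $A=\sum f_1\cdots f_p\cdot X$ with finite functions $f_i$. For a morphism $g:Y\to X$ and any cycle $B$ on $Y$ we then set
\[
g^*A\frown B=\sum (f_1\circ g)\cdots(f_p\circ g)\cdot B .
\]

\begin{lemma}
The cycle $g^*A\frown B$ does not depend on the local expression for $A$.
\end{lemma}

\begin{proof}
We may replace $Y$ by a stratum $S$ and $X$ by the stratum $V$ into which it maps. Then $\sum f_1\cdots f_p\cdot V=A'$ is determined by $A$. Let $\Gamma:S\to S\times V$ be the graph embedding. By (F1) and (F3), $\Gamma_*(g^*A\frown B)=(S\times A').\Gamma_*B$.
\end{proof}

So $g^*A\frown B$ is a global cycle, supported on $g^{-1}|A|\cap|B|$. The cylindrical cycles form a commutative ring which acts on all cycles, and the pull-backs $g^*A=g^*A\frown Y$ are functorial ring homomorphisms. Away from the boundary, $A\frown B$ is Shaw's product.

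\subsection{Limits and rational equivalence}

A \textbf{family} of $k$-cycles on $Y$ is a $(k+1)$-cycle $W$ on $Y\times\T$. We write $t$ for the last coordinate, and always discard facets contained in $\{t=-\infty\}$. Put $|W|_\infty=\{p \mid (p,-\infty)\in|W|\}$.

\begin{definition}
The \textbf{limit} $\lim W$ is the sum of the $k$-dimensional faces at infinity $\tau=\pi(\sigma)\subset\{t=-\infty\}$ of the facets $\sigma$ of $W$, with weights
\[
w(\sigma)\,[\Lambda_\tau\oplus\Z:(\pi,t)\Lambda_\sigma].
\]
\end{definition}

These weights do not change if a finite integer affine function on $Y$ is added to $t$.

\begin{lemma}\label{limit}
The limit is a cycle. It satisfies $\lim(f\cdot W)=f\cdot\lim W$ for finite functions $f$ on $Y$. It also satisfies $\lim (g\times\id)_*W=g_*\lim W$ for morphisms $g$ such that $g\times\id$ is proper on $|W|$.
\end{lemma}

\begin{proof}
The first two claims are local and linear in $W$. So we may assume that $W$ is the closure of a finite complex in $\R^N\times\R$, balanced near the point under consideration, and that $f$ is affine on its cells. Choose a unimodular fan subdividing $\R^{N+1}_{\le0}$, such that the recession cone of each cell meets this orthant in a union of cones. Let $q$ be the corresponding proper toric morphism to $\T^{N+1}$, and let $\tilde W$ be the closure of the complex in its source.

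If the closure of a cell contains a point of the orbit of a cone $\kappa$, then the cell recedes in all directions of $\kappa$. Near that point each inequality defining the cell is either constant along $\kappa$ or automatically true. Hence $\tilde W$ is locally a product $W'\times\T^{\dim\kappa}$, and $f$ comes from $W'$. So $\tilde W$ restricts to a cycle $\tilde W_\rho$ on the divisor of each ray $\rho$, and this restriction commutes with $f$. Let $v_\rho$ be the primitive generator of $\rho$. A face at infinity of codimension one of a facet $\sigma$ corresponds to a ray $\rho$ in its recession cone such that $q$ does not contract $\sigma/\R v_\rho$. Comparing weights gives
\[
\lim W=q_*\sum\nolimits_\rho|t(v_\rho)|\,\tilde W_\rho .
\]
Both claims now follow from (F1).

For the last claim, compare weights at a generic point $p'$ of a $k$-dimensional polyhedron $\tau'$. Consider the pairs $(\sigma,p)$ where $\sigma$ is a facet of $W$, $(p,-\infty)\in\overline\sigma$ and $g(p)=p'$. By genericity, $p$ is interior to a $k$-dimensional face at infinity $\tau$ on which $g$ is injective. By properness there are finitely many pairs, and they account for all facets of the push-forward adjacent to $(p',-\infty)$. The injection $\Lambda_\sigma\to\Lambda_{\tau'}\oplus\Z$ factors through $\Lambda_\tau\oplus\Z$, and also through the lattice of the image of $\sigma$. Indices multiply, so both weights equal the sum of $w(\sigma)[\Lambda_{\tau'}\oplus\Z:\Lambda_\sigma]$ over the pairs.
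\end{proof}

Let $f$ be a function which is not identically $-\infty$ on any facet of $B$. As in \cite{Mi}, \cite{Sh}, its \textbf{divisor} is the part at infinity of the modification along $f$:
\[
\dv_B(f)=\lim\ \max(f,t)\cdot(B\times\R).
\]
The undergraph contributes the closure of the usual divisor in each stratum. The graph contributes the codimension one faces at infinity $\tau=\pi(\sigma)$ of the facets of $B$, with weights
\begin{equation}\label{bterm}
w(\sigma)\,[\Lambda_\tau:\pi\Lambda_\sigma]\,|df(v)|,
\end{equation}
where $v$ generates the kernel of $\pi$ on $\Lambda_\sigma$.

Rational equivalence is defined by families over $\TP^1$, as in \cite{Mi}, but we keep track of supports.

\begin{definition}
Let $Z\subset Y$ be closed. Two cycles are \textbf{rationally equivalent inside $Z$}, written $A\sim_ZA'$, if $A-A'=\lim_{t\to-\infty}R-\lim_{t\to+\infty}R$ for a cycle $R$ supported on $Z\times\TP^1$. The quotient of $Z_k(Y)$ by $\sim_Y$ is the Chow group $\CH_k(Y)$.
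\end{definition}

By Lemma \ref{limit}, equivalences can be pushed forward along morphisms which are proper on $Z$. By the balancing condition, a cycle on $U\times\R$ whose facets are all parallel to $\R$ is a product $C\times\R$. Therefore
\begin{equation}\label{small}
\text{if $Z$ is polyhedral and $\dim Z\le k$, then $\sim_Z$ is equality on $k$-cycles.}
\end{equation}
Taking $R=(\max(f,t)-\max(0,t))\cdot(B\times\R)$ shows that
\begin{equation}\label{principal}
\dv_B(f)\sim0\quad\text{inside the closure of }|B|\cap\{f\ne0\}.
\end{equation}

\subsection{Exchanging two limits}

\begin{proposition}\label{exchange}
Let $W$ be a $(k+2)$-cycle on $Y\times\T^2$, with last coordinates $s,t$, and let $Z\subset Y$ be closed. Suppose that for each $p\notin Z$, the cycle $W$ is invariant under translation in $s$ or in $t$ near $(p,-\infty,-\infty)$. Then $\lim_s\lim_tW\sim_Z\lim_t\lim_sW$.
\end{proposition}

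\begin{proof}
Let $v,w\in\Z_{\ge0}^2$ satisfy $\det(v,w)=1$. The substitution $(s,t)=av+bw$ is a morphism $\T^2\to\T^2$ which is bijective on $\R^2$. Let $W^{v,w}$ be the closure of the transform of $W\cap(Y\times\R^2)$.

If both entries of $v$ are positive, then $\lim_aW^{v,w}$ restricts to a cycle $W_v$ on $Y\times\R$, with coordinate $b=\det(v,(s,t))$. It does not depend on $w$. It is also the limit of $W^{u,v}$ in the second coordinate, when $\det(u,v)=1$, and there the first coordinate is $-b$. So $W_v$ extends to a cycle on $Y\times\TP^1$. We will show that
\[
R=\sum_v\Bigl(W_v-\bigl(\lim_{b\to-\infty}W_v\bigr)\times\TP^1\Bigr)
\]
is the required equivalence, where $v$ runs over the primitive vectors with positive entries. This can be checked near each $p\in Y$. There only finitely many facets $\sigma$ of $W$ matter.

For each $\sigma$ and each set $I$ of coordinates of $Y$ which are finite on $\sigma$, let $K_{\sigma,I}$ be the space of vectors in $\R^I\times\R^2$ parallel to $\sigma$. Call $v$ \emph{critical} if it spans the image in $\R^2$ of a one-dimensional $K_{\sigma,I}$. There are finitely many critical vectors.

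A facet of $W_v$ is the projection of some $\sigma$ along $\R^I\times\R v$, where $K_{\sigma,I}\cap(\R^I\times\R v)$ is a line mapping onto $\R v$. If $v$ is not critical then $K_{\sigma,I}$ is larger than this line, so the facet is parallel to the $b$-axis. Hence the term of $v$ in $R$ vanishes near $p$, and the sum is locally finite. If $p\notin Z$ then every $K_{\sigma,I}$ contains the $s$-axis or the $t$-axis, so no positive vector is critical. Thus $R$ is supported on $Z\times\TP^1$.

Choose $v_0=(1,0),v_1,\dots,v_m=(0,1)$ in the quadrant, including all critical vectors, with $\det(v_i,v_{i+1})=1$. We claim that the two iterated limits of $W^{v_i,v_{i+1}}$ agree. Both are supported on the fibre over $a=b=-\infty$. This fibre is a union of faces of dimension $k+2-\dim K_{\sigma,I}$, for spaces $K_{\sigma,I}$ whose image meets the interior of the cone spanned by $v_i,v_{i+1}$. No critical vector lies there, so the fibre has dimension at most $k$.

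Near a generic point $q$ of a $k$-cell of the fibre, choose an integer affine map $\ell$ from $Y$ to $\R^k$ which is an isomorphism on the lattice of that cell. Then $(q,-\infty,-\infty)$ is isolated in its fibre under $\ell\times\id:|W^{v_i,v_{i+1}}|\to\R^k\times\T^2$. After shrinking source and target, this map is proper. The push-forward has full dimension, so it has constant weight. By Lemma \ref{limit}, both iterated limits have this weight at $q$, which proves the claim.

Call the common value $C_i$. For $0<i<m$, the limits of $W_{v_i}$ at $-\infty$ and $+\infty$ are $C_i$ and $C_{i-1}$. So the limits of $R$ differ by $C_{m-1}-C_0=\lim_s\lim_tW-\lim_t\lim_sW$.
\end{proof}

A family $\cA$ on $Y$ is \textbf{cylindrical} if its restriction to $Y\times\R$ is cylindrical. Its \textbf{moving locus} $\mu(\cA)\subset|\cA|_\infty$ is the closed set of points $p$ such that $\cA$ is not invariant under translation in $t$ near $(p,-\infty)$.

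Cylindrical families can be pulled back, and can act on other families, by working over $t\in\R$ and taking closures. The result has finitely many facets near each point at $t=-\infty$. To see this, subdivide the strata of the charts involved into finitely many cells, compatibly with the morphism, the two families and their faces at infinity. Along an open cell all germs are translates of each other, so the result is a weighted subcomplex. We may therefore define
\[
\op{\cA}B=\lim\ \cA\frown(B\times\R).
\]
This operator is linear and local, and $\op{\cA}B$ is supported on $|\cA|_\infty\cap|B|$. We have $\op{\pr^*\cA}(B\times C)=(\op{\cA}B)\times C$. By Lemma \ref{limit}, the projection formula $g_*\op{g^*\cA}B=\op{\cA}g_*B$ holds.

\begin{lemma}\label{commute}
Let $\cA,\cA'$ be cylindrical families on $Y$.
\begin{enumerate}
\item $\op{\cA}\op{\cA'}B\sim\op{\cA'}\op{\cA}B$ inside $|B|\cap\mu(\cA)\cap\mu(\cA')$.
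\item If $B\sim_Z0$, then $\op{\cA}B\sim0$ inside $Z\cap|\cA|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), give $\cA$ the parameter $s$ and $\cA'$ the parameter $t$, and put $W=\cA\frown\cA'\frown(B\times\R^2)$. Over $s\in\R$ the family $\cA$ acts by finite functions, so it commutes with $\lim_t$ by Lemma \ref{limit}. Thus $\lim_s\lim_tW=\op{\cA}\op{\cA'}B$, and similarly in the other order. Now apply Proposition \ref{exchange}.

For (2), let $R$ be the given equivalence, with parameter $s$. Apply Proposition \ref{exchange} to $\cA\frown(R\times\R)$ at $s=\pm\infty$. It shows that the two limits of $\op{\pr^*\cA}R$ are equivalent inside $Z\cap|\cA|_\infty$ to $\op{\cA}\lim_{s\to\pm\infty}R$. The cycle $\op{\pr^*\cA}R$ is itself supported over this set.
\end{proof}

\section{Intersections in tropical manifolds with boundary}\label{sec:product}

\begin{example}
In $\T^n$ the product to be defined is
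\[
A.B=\pr_*\lim\ \prod_{i=1}^n\max(x_i,x_i',t)\cdot(A\times B\times\R).
\]
Without the term $t$ this is the formula of \cite{AR}. Take the parallel lines $A=\{(u,u)\}$ and $B=\{(u'+1,u')\}$ in $\T^2$. For fixed $t$, the functions $\max(u,u'+1,t)$ and $\max(u,u',t)$ cut out the point $(u,u')=(t,t-1)$. So $A.B$ is the corner of $\T^2$ with weight one.
\end{example}

On a manifold the coordinates $x_i$ are only defined up to the changes in Lemma \ref{charts}, so the level of truncation has to be chosen. For a smooth boundary divisor this amounts to choosing a section of its normal bundle, as in \cite{Sh2}, \cite{LRS}.

\begin{definition}
A \textbf{collar} on $X$ assigns to each point $p$ and each branch $i$ at $p$ the germ of a function $\gamma_i$, subject to two conditions.
\begin{enumerate}
\item In a chart centred at $p$ we have $\gamma_i=x_i-b_K(y)$, where $K$ is the component containing $i$ and $b_K$ is a finite function.
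\item Representatives of the germs at $p$ also represent the germs at all nearby points $q$, for the branches passing through $q$.
\end{enumerate}
\end{definition}

\begin{lemma}
Every tropical manifold has a collar.
\end{lemma}

\begin{proof}
Take a locally finite cover by relatively compact open sets $U_\alpha$, each with closure in a chart $(y^\alpha,x^\alpha)$. Take finite functions $\chi_\alpha\ge0$ which are positive on the frontier of $U_\alpha$, such that the sets $U_\alpha\cap\{\chi_\alpha=0\}$ still cover $X$. At $p$ put
\[
\gamma_i=\max\{x_i^\alpha-n_\alpha\chi_\alpha \mid p\in\overline U_\alpha\}.
\]
Condition (1) follows from Lemma \ref{charts}. By the same lemma the differences $x^\alpha_i-x^{\alpha'}_i$ are finite near $p$, so their values at $p$ are bounded as $p$ ranges over $\overline U_\alpha$. For a large integer $n_\alpha$, the term of $\alpha$ is therefore not the largest near any frontier point of $U_\alpha$. This gives (2).
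\end{proof}

We next write the functions of Fran\c{c}ois and Rau in a form which extends to $L_M\times L_M$. The quantity $\nu(S,S')=r(S)+r(S')-r(S\cup S')$ is increasing in $S$ and $S'$, by submodularity. For $1\le j\le r(M)$ put
\[
\varphi^M_j(x,x')=\inf\bigl\{a\in\R \mid \nu(\{i\mid x_i\le a\},\{i\mid x_i'\le a\})\ge j\bigr\}.
\]
This is a minimum of maxima of coordinates. It is symmetric in $x,x'$, and it increases by $a$ when all coordinates increase by $a$. Let $N_e$ be the matroid on $E\sqcup E$ with rank function $\min(r(S)+r(S'),\,r(S\cup S')+e)$. By \cite[Corollary 4.2]{FR} and (F4),
\begin{equation}\label{flag}
\varphi^M_{e+1}\cdots\varphi^M_{r(M)}\cdot(L_M^\circ\times L_M^\circ)=L^\circ_{N_e},
\end{equation}
and $L^\circ_{N_0}$ is the diagonal.

Fix a collar and put $J=(-\infty,\infty]$. Let $U$ be a centred chart, small enough that the functions $x_i-b_K(y)$ represent the collar throughout $U$. For a finite function $\theta$ on $U\times U\times J$ define the cylindrical cycle
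\[
\Phi_U(\theta)=\prod_K\prod_{j=1}^{r(K)}\max\bigl(\varphi_j^K(x_K,x'_K),\ \theta+b_K(y)\bigr)\cdot(\Delta_V\times L_M\times L_M\times J).
\]
Here $K$ runs over the components of $M$, and $\Delta$ denotes a diagonal.

\begin{lemma}\label{coherence}
Let $(q,q')\in U\times U$. If $q=q'$, let $U'$ be any such chart centred at $q$. There are a neighbourhood $O$ of $(q,q')$ and a constant $c$ with the following property. For every $\theta$, on the part of $O\times J$ where $\theta<c$, we have $\Phi_U(\theta)=0$ if $q\ne q'$, and $\Phi_U(\theta)=\Phi_{U'}(\theta)$ if $q=q'$.
\end{lemma}

\begin{proof}
Choose $O$ and $c$ so that every $\varphi^K_j$ which is finite at $(q,q')$ is left unchanged by the truncation.

Suppose $q\ne q'$. We may assume that $y=y'$ and that $x_K\ne x'_K$ for some $K$. Let $F,F'\subset K$ be the sets of infinite coordinates of $x_K,x_K'$, and put $e=\nu(F,F')$. The functions $\varphi_j^K$ with $j>e$ are finite at $(q,q')$. By \eqref{flag} for the matroid $K$, it is enough to show that $(x_K,x_K')\notin L_{N_e}$. Some sublevel set $(S,S')$ of this point has $S\ne S'$, and it contains $(F,F')$. On sets containing $(F,F')$ the rank function of $N_e$ is $r(S\cup S')+e$. So $(S,S')$ has the same rank as $(S\cup S',S\cup S')$ and is not a flat, as required.

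Suppose $q=q'$. First consider a change between two charts centred at $q$. On $\Delta_V$ it adds the affine function $a_K(y)$ to both $\varphi_j^K$ and $b_K$, by Lemma \ref{charts}. By (F1) this does not change $\Phi$. So we may take for $U'$ the chart $(V\times L^\circ_{M/F})\times L_{M|F}$ obtained from $U$, where $F$ is the set of branches at $q$.

The number of indices $j$ with $\varphi_j^K\le a$ is the value of $\nu$ on the sublevel sets at $a$. Put $G=F\cap K$. Near $(q,q)$, the coordinates in $G$ are smaller than all others. For $S,S'\supset G$ we have $\nu_K(S,S')=r(G)+\nu_{K/G}(S\setminus G,S'\setminus G)$. Hence the list of the $\varphi_j^K$ consists of the $\varphi_j^{K|G}$ followed by the $\varphi_j^{K/G}$. The latter are finite. By \eqref{flag}, taken over all $K$, they cut out the diagonal of $L^\circ_{M/F}$.

Since $\nu$ is additive in direct sums, the $\varphi_j^{K|G}$ are the increasing rearrangement of the functions $\varphi_j^{K'}$, where $K'$ runs over the components of $K|G$. All of these components have $b_{K'}=b_K$, and truncation at a common level commutes with rearrangement. A list of functions can be sorted by repeatedly replacing a pair by its minimum and maximum. By (F2), sorting does not change the product. Thus $\Phi_U(\theta)=\Phi_{U'}(\theta)$.
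\end{proof}

\begin{proposition}\label{diagonal}
Let $N\subset X\times X$ be a closed neighbourhood of $\Delta_{\partial X}$. There is a cycle $\cD$ on $X\times X\times\TP^1$ with the following properties.
\begin{enumerate}
\item It is cylindrical over $J$, and equals $\Delta_X\times\TP^1$ outside $N\times\TP^1$.
\item It equals $\Phi_U(t)$ near $(p,p,-\infty)$ when $U$ is centred at $p$, and it vanishes near $(q,q',-\infty)$ when $q\ne q'$.
\end{enumerate}
In particular $|\cD|_\infty\subset\Delta_X$ and $\mu(\cD)\subset\Delta_{\partial X}$. Near $t=-\infty$, the cycle $\cD$ is symmetric and depends only on the collar.
\end{proposition}

\begin{proof}
Cover $X\times X$ by three kinds of open sets, each carrying a formula. These are sets $U\times U\subset N$ centred at boundary points, with the formula $\Phi_U$; sets $U\times U$ in the interior, where $\Phi_U$ is the diagonal; and the complement of $\Delta_X$, with the formula $0$. Pass to a locally finite refinement whose members have their closures inside these sets.

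By Lemma \ref{coherence}, each point has a neighbourhood on which the formulas of all members meeting it agree, wherever $\theta$ is below some constant. So we can choose a finite function $h$ on $X\times X$ so negative that the formulas agree on all overlaps whenever $\theta\le h$. Take $\theta=\min(t,h)$, which is finite on $X\times X\times J$, and glue. Near $t=-\infty$ we have $\theta=t$, so (2) also follows from Lemma \ref{coherence}.
\end{proof}

For a morphism $g:Y\to X$, put $\cD_g=(g\times\id)^*\cD$. This is a cylindrical family on $Y\times X$, and $|\cD_g|_\infty$ lies in the image of the graph embedding $\Gamma:Y\to Y\times X$.

\begin{definition}
For cycles $B$ on $Y$ and $A$ on $X$, define the cycle $B._gA$ on $Y$ by
\[
\Gamma_*(B._gA)=\op{\cD_g}(B\times A).
\]
For $g=\id$ this is the \textbf{intersection product} $B.A$.
\end{definition}

\begin{lemma}\label{unit}
We have $B._gX=B$.
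\end{lemma}

\begin{proof}
Both sides are cycles of the same dimension supported on $|B|$, so it is enough to compare them at a generic point of a facet. Thus we may assume that $B=Y$ is open in $\R^k$. We may also assume that $g=(g_0,-\infty)$ in a centred chart $V\times L_M$, and that all $b_K\circ g_0$ are affine.

The pull-back of $\Delta_V$ to $Y\times V$ is the graph $\Gamma_0$ of $g_0$. This follows by computing Shaw's product of $Y\times\Delta_V$ and $\Gamma_0\times V$ in both orders. It remains to apply the functions $\max(\psi^K_j(x_K'),t+b_K)$ to $\Gamma_0\times L_M\times\R$, where
\[
\psi^K_j(x')=\varphi_j^K(-\infty,x')=\inf\{a \mid r(\{i\mid x'_i\le a\})\ge j\}.
\]
Subtract $(t+b_K)\one$ from $x'_K$. Up to affine functions, the factors become $\max(\psi_j^K,0)$. We claim that their product on $L_K^\circ$ is the origin with weight one.

View $L_K^\circ$ as the open matroidal fan of $K$ with an added coloop $0$, in the chart $x'_0=0$. Let $T_j$ be the truncation of this matroid to rank $j+1$. A flat of $T_j$ which contains $0$ and a rank $j$ subset of $K$ is the whole ground set. So on the fan of $T_j$, the function $\max(\psi_j^K,0)$ is the maximum of all the coordinates. By (F4) it cuts out the fan of $T_{j-1}$. Descending from $j=r(K)$ to $j=1$ proves the claim.

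The family therefore equals $\{x'_K=(t+b_K)\one\text{ for all }K\}$ over $\Gamma_0$, with weight one. Its limit is the graph of $g$, with weight one.
\end{proof}

\begin{proposition}[Moving lemma]\label{moving}
Let $A$ be a cycle on $X$ and let $O$ be a neighbourhood of $|A|\cap\partial X$. There is a cycle $\cA$ on $X\times\TP^1$, cylindrical over $J$ and equal to $A\times\TP^1$ outside $O\times\TP^1$, with $\lim_{t\to-\infty}\cA=A$ and $|\cA|_\infty\subset|A|$. In particular, $A$ is rationally equivalent to a cylindrical cycle which agrees with it outside $O$.
\end{proposition}

\begin{proof}
In Proposition \ref{diagonal}, choose $N$ proper over the second factor and such that $N\cap(|A|\times X)\subset X\times O$. Let $\cA$ be the push-forward of the closure of $\cD\frown(A\times X\times J)$ to the last two factors. Its limit at $-\infty$ is $A$, by Lemmas \ref{limit} and \ref{unit}. We have $|\cA|_\infty\subset|A|$ because $|\cD|_\infty\subset\Delta_X$. The family is constant outside $O$ because $\cD$ is the constant diagonal outside $N$.

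Let $V'\times L_{M'}$ be a chart of $X\times J$ centred at a point $z$. Near each point $(p,z)$, the cycle $\cD$ is given by finite functions, which do not involve the coordinates of $L_{M'}$. So $\cD\frown(A\times X\times J)$ is a product with $L_{M'}$ there. By properness this holds over a whole neighbourhood of $z$, and the push-forward is again such a product. Hence $\cA$ is cylindrical over $J$, and so its limit at $+\infty$ is cylindrical.
\end{proof}

The next lemma says that the product can be computed by moving one factor in any cylindrical family.

\begin{lemma}\label{key}
Let $\cA$ be a cylindrical family on $X$, and let $B$ and $C$ be cycles on $Y$ and $X$. Then
\[
B._g(\op{\cA}C)\sim\op{g^*\cA}(B._gC)\quad\text{inside }|B|\cap g^{-1}\bigl(|C|\cap\mu(\cA)\cap\partial X\bigr).
\]
In particular, $B._g\lim\cA\sim\op{g^*\cA}B$ inside $|B|\cap g^{-1}(\mu(\cA)\cap\partial X)$.
\end{lemma}

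\begin{proof}
Apply Lemma \ref{commute}(1) to the families $\cD_g$ and $\pr_X^*\cA$ and the cycle $B\times C$. Then use the projection formula for $\Gamma$. The second statement is the case $C=X$, by Lemma \ref{unit}.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a tropical manifold of dimension $d$ with a collar. The intersection product $Z_k(X)\times Z_l(X)\to Z_{k+l-d}(X)$ has the following properties.
\begin{enumerate}
\item It is bilinear and commutative, it commutes with restriction to open sets, and $|A.B|\subset|A|\cap|B|$.
\item If $A$ is cylindrical then $A.B=A\frown B$. So $X$ is a unit, and the product is Shaw's product on $X\setminus\partial X$.
\item If $f$ is a function which is not identically $-\infty$ on any facet of $X$ or of $B$, then $\dv_X(f).B=\dv_B(f)$.
\item If $A\sim_ZA'$, then $A.B\sim A'.B$ inside $Z\cap|B|$.
\item $(A.B).C\sim A.(B.C)$ inside $|A|\cap|B|\cap|C|\cap\partial X$.
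\item The products $A.B$ for two collars are rationally equivalent inside $|A|\cap|B|\cap\partial X$.
\end{enumerate}
In $(5)$ and $(6)$, the two cycles are equal if the dimension of the given set is at most their dimension.
\end{theorem}

\begin{proof}
Part (1) follows from Proposition \ref{diagonal}(2). Part (2) is Lemma \ref{key} for the constant family $A\times\T$, whose moving locus is empty.

For (3), apply Lemma \ref{key} to $\cA=\max(f,t)\cdot(X\times\R)$, whose moving locus lies in $\{f=-\infty\}$. The two sides are equivalent inside $|B|\cap\{f=-\infty\}$. This set has dimension less than $\dim B$, so they are equal by \eqref{small}.

Part (4) is Lemma \ref{commute}(2), applied to $\cD$ and $(A-A')\times B$.

Now take the family $\cA$ of Proposition \ref{moving}. For every collar, Lemma \ref{key} gives $A.B\sim\op{\cA}B$ inside $|A|\cap|B|\cap\partial X$. This proves (6). Together with Lemma \ref{key} and part (4), it also gives
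\[
A.(C.B)\sim\op{\cA}(C.B)\sim C.(\op{\cA}B)\sim C.(A.B),
\]
with each step inside $|A|\cap|B|\cap|C|\cap\partial X$. This proves (5). The final assertion is \eqref{small}.
\end{proof}

\begin{corollary}\label{ring}
The groups $\CH^p(X)=\CH_{d-p}(X)$ carry a unique ring structure in which the product of two cylindrical cycles is the closure of Shaw's product of their interior parts. Every morphism $g:Y\to X$ induces a ring homomorphism $g^*[A]=[Y._gA]$. These pull-backs are functorial, and $g_*(g^*\alpha\cdot\beta)=\alpha\cdot g_*\beta$ when $g$ is proper.
\end{corollary}

\begin{proof}
The ring exists by Theorem \ref{main} and is unique by Proposition \ref{moving}. The map $g^*$ is well defined by Lemma \ref{commute}(2). By Lemma \ref{key}, it agrees with the pull-back of Section \ref{sec:prelim} on cylindrical cycles. For these the remaining statements hold by construction and (F1), and every class has a cylindrical representative.
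\end{proof}

\section{Corners and projective matroidal fans}\label{sec:corners}

We first determine when the equivalence in Theorem \ref{main}(5) can be replaced by an equality. Condition (3) below is the compatibility with divisors proved in \cite{Sh} for open fans. It is imposed only on cycles with no facets in the boundary, and neither commutativity nor locality is assumed.

\begin{theorem}\label{sharp}
For a tropical manifold $X$ the following are equivalent.
\begin{enumerate}
\item Either $\dim X\le2$, or $X$ has no corners.
\item For every collar, the intersection product of cycles on $X$ is associative.
\item There is an associative bilinear product $*$ on the cycles of $X$ such that $\dv_X(f)*B=\dv_B(f)$, for all functions $f$ on $X$ which are finite on $X\setminus\partial X$ and all cycles $B$ with no facets in $\partial X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). A cycle of codimension zero is locally a multiple of the unit $X$, by \cite[Lemma 2.4]{FR}. If $\dim X\le2$, any product of three cycles of positive codimension vanishes, so (2) holds.

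If there are no corners, it is enough to work near the centre of a chart $V\times\T$, with collar $x-b(y)$. There every cycle has the form $A_0\times\T+A_1\times\{-\infty\}$, which we write as $A_0+A_1\eta$. The first summand is cylindrical, so Theorem \ref{main}(2) computes its products. On $x=x'=-\infty$ the function $\max(x,x',t+b)$ equals $t+b$, and hence $(A_1\eta).(B_1\eta)=(b\cdot(A_1.B_1))\eta$. So the germs of cycles form the ring obtained from Shaw's ring of germs on $V$ by adjoining $\eta$, with the relation $\eta^2=(b\cdot V)\eta$. This ring is associative, which proves (2).

That (2) implies (3) is Theorem \ref{main}(3). Finally, suppose that $d=\dim X\ge3$, that $X$ has a corner, and that $*$ is as in (3). We derive a contradiction.

We first construct a function $f$ on $X$ which equals $-\infty$ exactly at the corners. Fix a collar. At each corner take the second smallest of the germs $\gamma_i$. These germs fit together along the closed set of corners, so they define a function $\gamma$ on a neighbourhood of it, which is infinite exactly at the corners. Choose a smaller closed neighbourhood, and a finite function $h$ on $X$ with $h<\gamma$ on its frontier. Let $f$ be $\min(\gamma,h)$ on this neighbourhood and $h$ outside it. The cycle $F=\dv_X(f)$ has no facets in $\partial X$.

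Near any corner there is one with a centred chart $\R^{d-2}\times L_M$, where $M$ is simple of rank two and $y=0$ at the centre. On $L_M$, all coordinates except at most one equal the maximum. Put $u=x_2-x_1$. For small $\epsilon\in(0,1)$ and large $c$ define
\[
\beta=\max\bigl(0,\min(\epsilon-\|y\|_\infty-|u-1|,\ -c-x_2)\bigr)
\]
on the interior of the chart. Where $\beta>0$ we have $x_2=\max_ix_i$, so $\beta$ extends by zero to $X\setminus\partial X$. It is bounded. It vanishes near the boundary points which are not corners, since $u$ tends to $0$ or $\pm\infty$ there. Therefore $f+\beta$ extends to a function on $X$.

Put $D=\dv_X(f+\beta)-\dv_X(f)$. Adding a bounded function does not change the weights \eqref{bterm}. So $D$ has no facets in $\partial X$, and for every $B$ with no facets in $\partial X$ we have
\begin{equation}\label{bounded}
D*B=D.B=\overline{\beta\cdot(B\setminus\partial X)}.
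\end{equation}
By Theorem \ref{main} we also have $F*D=F.D=D.F=D*F$. Associativity now gives
\[
F*(D*D)=(F*D)*D=(D*F)*D=D*(D*F).
\]
By \eqref{bounded}, the right hand side has no facets in $\partial X$.

We compute the left hand side near the corner $y=(-\epsilon,0,\dots,0)$. Put $z=y_1+\epsilon$ and $u'=u-1$. On the facet $x_1<x_2$, which contains the support of $\beta$, we have $\beta=P-Q$, where $P=\max(z,u',-u')$ and $Q=\max(u',-u')$. In the $(z,u')$-plane the products $P^2$, $PQ$, $Q^2$ have weights $2,2,0$ at the origin. So near this corner $D*D$ is the single facet $\{z=u'=0\}$, with weight $2-4+0=-2$. This facet has dimension $d-2$. It has a face at infinity of dimension $d-3\ge0$ consisting of corners, towards which $f$ tends to $-\infty$. By \eqref{bterm}, that face has non-zero weight in $F*(D*D)=\dv_{D*D}(f)$. This is a contradiction.
\end{proof}

We finish with the manifolds $X=B(M)\subset\TP^n$. Let $H$ be the cylindrical divisor given on $\{x_j\ne-\infty\}$ by the finite function $\max_ix_i-x_j$. The \textbf{degree} of a $k$-cycle $A$ is the sum of the weights of $H^k\frown A$.

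\begin{theorem}\label{bezout}
Let $X=B(M)$ have dimension $d$. Every $k$-cycle $A$ is rationally equivalent to $\deg(A)H^{d-k}$, and $\CH^*(X)=\Z[H]/(H^{d+1})$. If $\dim A+\dim B\ge d$, then
\[
\deg(A.B)=\deg(A)\deg(B).
\]
\end{theorem}

The additive part of this statement is an instance of the invariance of Chow groups under modifications \cite{Sh2}. We include a direct proof, using the splitting of cycles from \cite{Sh}.

\begin{proof}
We claim that in an open matroidal fan $V$, a cycle $A$ of positive codimension with finitely many facets is equivalent to zero, by an equivalence with finitely many facets. For a basis vector $e$, consider the family of translates $W=\{(z+te,t)\mid z\in A\}$. Apply \eqref{principal} to $\min(t,0)$ on $W$ and push forward. This gives $A\sim\lim W$ inside $|A|+\R_{\le0}e$. The limit is invariant under $\R e$, so for $V=\R^d$ the claim follows by induction on $d$.

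In general, $V$ is obtained from $\R^d$ by a sequence of elementary modifications of open matroidal fans \cite[\S2.4]{Sh}. Let $\delta:V\to V'$ be the last of them, with kernel $\R e$. The difference $A-\delta^*\delta_*A$ lies in the undergraph \cite[\S3]{Sh}. Its translates in the direction $-e$ stay in $V$ and have limit zero, so it is equivalent to zero. The map $\delta^*$ takes the product with $\R$ and applies one finite function, so it preserves equivalences by Lemma \ref{limit}. The claim follows by induction on the number of modifications.

The closed strata of $X$ are the sets $B(M/F)$, for proper flats $F$. Taking closures in the claim shows that a $k$-cycle in a stratum of dimension greater than $k$ is equivalent to a cycle in smaller strata. Matroidal fans are irreducible \cite[Lemma 2.4]{FR}, so $\CH_k(X)$ is generated by the $B(M/F)$ with $r(F)=d-k$.

If $F'$ covers $F$ and $i\in F'\setminus F$, the divisor of $x_i-\max_jx_j$ on $B(M/F)$ is $B(M/F')-H\frown B(M/F)$. Hence $B(M/F)\sim H^{r(F)}$. The degree is invariant under rational equivalence, by Lemma \ref{limit} applied to $H$ and to the map from $X$ to a point. By (F4) we have $\deg H^d=1$. The theorem now follows from Corollary \ref{ring}.
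\end{proof}

\begin{example}
Consider the cycles in the standard plane in $\R^3$ studied in \cite[\S3]{Sh}. The cycle $A$ is the line with direction $(1,1,0)$, and $B$ has rays $(0,1,1)$, $(1-m,-m,0)$ and $(m-1,m-1,-1)$, where $m\ge2$. Their degrees are $1$ and $m$. Their closures in $\TP^3$ meet at the vertex and at two corners. At each corner there is a chart $\T^2$ in which $A$ is the divisor of $\max(x_1,x_2)$ and $B$ has direction $-(m-1,m)$. By Theorem \ref{main}(3), each corner has weight $m-1$ in $A.B$. Theorem \ref{bezout} then gives the weight $m-2(m-1)=2-m$ at the vertex, which is the value found in \cite{Sh} by modifications.
\end{example}

\end{document}
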